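\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amscd}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\ah}{\mathbf{ah}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\ \hfill $\Box$\medskip}

\begin{document}

\title{The Appell-Humbert Theorem for Higher Gerbes on Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\tiny \tableofcontents}

\begin{abstract}
We prove an Appell-Humbert theorem for holomorphic gerbes of every degree. For a complex torus $X$, the group $H^{p}(X,\OO^{\times})$ is described, functorially and without a choice of basis, by integral alternating forms and higher semi-characters. One closed formula gives a cocycle in every class. The theorem extends to groups of translations which are neither discrete nor cocompact, and we determine exactly the finitely generated groups and the degrees for which it is true. It also holds for gerbes with connection, and in families over any complex analytic space. For $2\leq p\leq \dim X$ we show that there is a Borel choice of one cocycle in each class if and only if $X$ is isogenous to a power of an elliptic curve with complex multiplication. As applications we decide when a gerbe is equivariant for an arbitrary group of translations, and construct a Poincar\'e class in every degree.
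\end{abstract}

\section{Introduction}\label{intro}
The theorem of Appell and Humbert (see \cite{Mu1970}) classifies line bundles on a complex torus $X=V/\Lambda$ by pairs consisting of an integral alternating form and a semi-character, and it attaches an explicit factor of automorphy to each pair. Ben-Bassat \cite{Be2012} proved an analogue for gerbes, giving an explicit cocycle in each class of $H^{2}(X,\OO^{\times})$. His parametrization depends on a basis of $\Lambda$, and he observed that his cocycle is not determined by its class. In another direction, Vogt \cite{Vo1982} showed that all line bundles on a non-compact toroidal group have theta factors exactly when the periods satisfy a Diophantine condition. The cohomology of $\OO$ on such groups was found by Vogt \cite{Vo1983} and Kazama \cite{Ka1984}, see also \cite{KaUm1990}, \cite{OtTo2018}. Felder, Henriques, Rossi and Zhu \cite{FeHeRoZh2008} studied quotients of the line $\C$ by non-discrete groups, and in particular computed the gerbes on the stacks $[\C/\Z^{3}]$.

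In this paper we treat $H^{p}(X,\OO^{\times})$ for all $p\geq1$, where $X=[V/\Gamma]$ and $\Gamma$ acts by translations. On a torus, the exponential sequence determines this group abstractly. An Appell-Humbert theorem asks for more: a functorial description and explicit representatives. The missing ingredient for the description is the notion of a {\it higher semi-character} for an integral $(p+1)$-form $E$. This is an alternating function $\chi:\Gamma^{p}\to\C^{\times}$ with
\[\chi(\gamma+\gamma',\gamma_{2},\dots,\gamma_{p})=(-1)^{E(\gamma,\gamma',\gamma_{2},\dots,\gamma_{p})}\chi(\gamma,\gamma_{2},\dots,\gamma_{p})\,\chi(\gamma',\gamma_{2},\dots,\gamma_{p}).\]
Our main result, Theorem \ref{main}, identifies $H^{p}(X,\OO^{\times})$ with the group of pairs $(E,\chi)$, where $E$ satisfies a Hodge condition, modulo an explicit subgroup. The pair $(E,\chi)$ is represented by the cocycle (\ref{cocycle}), the exponential of an affine function on $V$. The theorem holds whenever $\Gamma$ spans $V$ over $\R$, and more generally under a Diophantine condition. Theorems \ref{sharp} and \ref{countable} show that this condition is the correct one. In particular we find, for every connected commutative complex Lie group, exactly the degrees in which the Appell-Humbert theorem holds. The classifications of Appell-Humbert, Vogt and Ben-Bassat are special cases.

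Theorem \ref{unique} settles the uniqueness question on complex tori. For $2\leq p\leq\dim X$, no Borel rule can select one cocycle from each class unless $X$ is isogenous to a power of an elliptic curve with complex multiplication, and in that case we give such a rule. Theorem \ref{equiv} gives a necessary and sufficient condition for equivariance under any subgroup of $X$. For gerbes, obstructions to equivariance were computed in \cite{Be2013} for two special kinds of subgroups. Finally we extend the main theorem to Deligne cohomology of all weights (Theorem \ref{deligne}) and to families (Theorem \ref{family}), and obtain a fine moduli stack in every degree.

\section{Conventions}\label{convent}
As in \cite{Be2012}, we write $\exp(z)$ for $e^{2\pi i z}$. Throughout, $p\geq 1$ and $V$ is a complex vector space of dimension $g$. We let $\Gamma$ be a torsion-free abelian group with a homomorphism $\Gamma\to V$, which need not be injective or have discrete image. It acts on $V$ by translations, written $v\mapsto v+\gamma$, and $X=[V/\Gamma]$. Since $V$ is Stein and contractible,
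\[H^{p}(X,\OO^{\times})=H^{p}(\Gamma,\OO^{\times}(V)),\]
see \cite{Mu1970} and Theorem A.6 of \cite{FeHeRoZh2008}. The elements of this group are the equivalence classes of line bundles for $p=1$, of gerbes for $p=2$, and of higher gerbes for $p>2$. Written additively, the boundary of a $q$-cochain $c$ is
\[(\delta c)_{\gamma_{1},\dots,\gamma_{q+1}}(v)=c_{\gamma_{2},\dots,\gamma_{q+1}}(v+\gamma_{1})+\sum_{j=1}^{q}(-1)^{j}c_{\dots,\gamma_{j}+\gamma_{j+1},\dots}(v)+(-1)^{q+1}c_{\gamma_{1},\dots,\gamma_{q}}(v).\]

Put $G=\Gamma\otimes\C$, let $\rho:G\to V$ be the induced linear map, and let $F=\ker\rho$. We say that $\Gamma$ {\it spans} if $\rho$ is surjective. We write $\Alt^{q}(\Gamma,M)=\Hom(\wedge^{q}\Gamma,M)$. The space $\Alt^{q}=\Alt^{q}(\Gamma,\C)$ consists of the alternating $q$-forms on $G$. Let
\[I^{q}=\{B\in\Alt^{q}\ :\ B|_{F}=0\}.\]
When $X$ is a complex torus we write $\Lambda$ for $\Gamma$. In that case $G=F\oplus\overline{F}$, we have $F\cong\overline{V}$, and $I^{q}$ is the space of forms without a component of type $(0,q)$.

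\begin{dfn}\label{dio}
Suppose that $\Gamma$ is finitely generated, and give $G$ the Hermitian norm for which some basis of $\Gamma$ is orthonormal. We call $\Gamma$ \emph{Diophantine} if it spans and there is a constant $\kappa$ such that
\[\|m|_{F}\|\geq e^{-\kappa\|m\|}\quad\text{for all non-zero } m\in\Hom(\Gamma,\Z).\]
A group which is not finitely generated is called Diophantine if it has a finitely generated Diophantine subgroup.
\end{dfn}

The condition does not depend on the basis. It holds whenever the image of $\Gamma$ spans $V$ over $\R$, so in particular for all complex tori. To see this we may assume that $\Gamma$ is finitely generated. We have $G=(\Gamma\otimes\R)+F$, so a real linear form vanishing on $F$ takes only real values on $G$ and is zero. Hence $\|m|_{F}\|/\|m\|$ is bounded below by a positive constant.

\section{Cochains and Alternating Forms}\label{coho}
Let $\Gamma$ act trivially on an abelian group $M$. The skew-symmetrization of $c\in C^{q}(\Gamma,M)$ is
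\[s(c)(\gamma_{1},\dots,\gamma_{q})=\sum_{\sigma\in S_{q}}(-1)^{\sigma}c(\gamma_{\sigma(1)},\dots,\gamma_{\sigma(q)}).\]
This is the value of $c$ on the shuffle product $[\gamma_{1}]*\cdots*[\gamma_{q}]$ in the bar complex. The shuffle product satisfies the Leibniz rule, and for torsion-free $\Gamma$ it induces an isomorphism $\wedge^{q}\Gamma\cong H_{q}(\Gamma,\Z)$, see sections V.5 and V.6 of \cite{Br1982}. The universal coefficient theorem gives the following standard fact.

\begin{lem}\label{skew}
If $M$ is divisible or $\Gamma$ is finitely generated, then $s$ induces an isomorphism $H^{q}(\Gamma,M)\cong\Alt^{q}(\Gamma,M)$.
\end{lem}

Multilinear cochains are cocycles, and $s(B/q!)=B$ for $B\in\Alt^{q}$. Thus $B\mapsto B/q!$ is a quasi-isomorphism from $\Alt^{\bullet}$, with zero differential, to $C^{\bullet}(\Gamma,\C)$.

For the rest of this section we assume that $\Gamma$ spans, so that $V^{\vee}\subset\Alt^{1}$. Let
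\[P^{q}=\Sym(V^{\vee})\otimes\Alt^{q}.\]
We write $\omega(v)\in\Alt^{q}$ for the value of $\omega\in P^{q}$ at $v\in V$, and $\omega(v;x_{1},\dots,x_{q})$ for the values of this form. The elements of $P^{q}$ are the differential forms on $G$ whose coefficients are polynomials pulled back from $V$. They form a complex under the exterior derivative $d$. For $\ell\in V^{\vee}$ we have $d(\ell\otimes B)=\ell\wedge B$. In other words, for $H\in V^{\vee}\otimes\Alt^{q}$,
\[dH(x_{0},\dots,x_{q})=\sum_{j}(-1)^{j}H(\rho(x_{j});x_{0},\dots,\widehat{x_{j}},\dots,x_{q}).\]

\begin{lem}\label{poly}
The inclusion of the constant forms induces a surjection $\Alt^{q}\to H^{q}(P^{\bullet})$ with kernel $I^{q}$. Moreover $I^{q+1}=d(V^{\vee}\otimes\Alt^{q})$.
\end{lem}
\pf
Choose a splitting $G=V\oplus F$, and let $\Alt^{\bullet}_{F}$ be the algebra of alternating forms on $F$. Then $\Alt^{\bullet}=\wedge^{\bullet}V^{\vee}\otimes\Alt^{\bullet}_{F}$, and $I^{\bullet}$ is the ideal generated by $V^{\vee}$. This gives the second claim. The complex $P^{\bullet}$ is the tensor product of the polynomial de Rham complex of $V$ with $\Alt^{\bullet}_{F}$, the latter having zero differential. The first claim is therefore the Poincar\'e lemma.
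\epf

We pass from forms to cochains by integrating over simplices, a device familiar from the van Est isomorphism \cite{Du1976}. For $\omega\in P^{q}$ define $\int\omega\in C^{q}(\Gamma,\OO(V))$ by
\[\Big(\int\omega\Big)_{\gamma_{1},\dots,\gamma_{q}}(v)=\int_{1\geq t_{1}\geq\cdots\geq t_{q}\geq0}\omega\Big(v+\sum_{j}t_{j}\gamma_{j};\gamma_{1},\dots,\gamma_{q}\Big)\,dt_{1}\cdots dt_{q}.\]
If $\rho(x)=v$, this is the integral of $\omega$ over the simplex in $G$ with vertices $x$, $x+\gamma_{1}$, \dots, $x+\gamma_{1}+\cdots+\gamma_{q}$. The faces of this simplex correspond to the terms of $\delta$, so Stokes' theorem gives
\begin{equation}\label{stokes}
\delta\int\omega=\int d\omega.
\end{equation}
For a constant form $B$ we have $\int B=B/q!$. For $H\in V^{\vee}\otimes\Alt^{q}$ the integrand is affine, and evaluating it at the barycenter gives
\begin{equation}\label{bary}
\Big(\int H\Big)_{\gamma_{1},\dots,\gamma_{q}}(v)=\frac{1}{q!}H(v+b;\gamma_{1},\dots,\gamma_{q}),\qquad b=\sum_{j=1}^{q}\frac{q+1-j}{q+1}\gamma_{j}.
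\end{equation}

\section{Recollections on Line Bundles and Gerbes}\label{recall}
Let $X=V/\Lambda$ be a complex torus. The classical theorem \cite{Mu1970} identifies $\operatorname{Pic}(X)$ with the group of pairs $(E,\chi)$. Here $E\in\Alt^{2}(\Lambda,\Z)$ has type $(1,1)$, and $\chi:\Lambda\to U(1)$ satisfies $\chi(\lambda+\lambda')=(-1)^{E(\lambda,\lambda')}\chi(\lambda)\chi(\lambda')$. The corresponding cocycle is
\[\chi(\lambda)\exp H(v+\tfrac{1}{2}\lambda;\lambda),\qquad H(v;\lambda)=\tfrac{1}{2}\big(E(v,\lambda)-iE(iv,\lambda)\big).\]
In \cite{Be2012} it is shown that every class in $H^{2}(X,\OO^{\times})$ contains a cocycle
\[\exp\big(\tfrac{1}{2}B(\lambda_{1},\lambda_{2})+H_{\lambda_{1},\lambda_{2}}(v)+\beta_{\lambda_{1},\lambda_{2}}\big).\]
Here $B\in\wedge^{2}\overline{V}^{\vee}$. The linear functions $H_{\lambda_{1},\lambda_{2}}$ and the constants $\beta_{\lambda_{1},\lambda_{2}}$ are built from an integral form $E$ of type $(2,1)+(1,2)$, the constants by using a basis of $\Lambda$. The class determines $E$, and it determines $B$ up to the Hodge projection of an integral form. We will recover both classifications, and use neither in the proofs.

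\section{Topological Classes and Semi-characters}\label{semi}
\begin{dfn}
A \emph{semi-character} for $E\in\Alt^{p+1}(\Gamma,\Z)$ is a function $\chi:\Gamma^{p}\to\C^{\times}$ which is inverted when two arguments are exchanged, equals $1$ when two arguments coincide, and satisfies
\begin{equation}\label{semichar}
\chi(\gamma+\gamma',\gamma_{2},\dots,\gamma_{p})=(-1)^{E(\gamma,\gamma',\gamma_{2},\dots,\gamma_{p})}\chi(\gamma,\gamma_{2},\dots,\gamma_{p})\,\chi(\gamma',\gamma_{2},\dots,\gamma_{p}).
\end{equation}
\end{dfn}

The semi-characters for $E=0$ are the elements of $\Alt^{p}(\Gamma,\C^{\times})$. One may think of $\chi$ as holonomy, in the sense of Cheeger and Simons \cite{ChSi1985}, around the $p$-torus spanned by its arguments.

\begin{lem}\label{alpha}
Let $E\in\Alt^{p+1}$. The equation
\begin{equation}\label{alphaeq}
\delta\alpha=\exp\Big(-\frac{E}{(p+1)!}\Big),\qquad\alpha\in C^{p}(\Gamma,\C^{\times}),
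\end{equation}
has a solution if and only if $E$ is integral on $\Gamma$. In that case $\alpha\mapsto s(\alpha)$ is a bijection from the solutions modulo coboundaries to the semi-characters for $E$.
\end{lem}
\pf
The right hand side of (\ref{alphaeq}) is a cocycle with skew-symmetrization $\exp(-E)$, so the first claim follows from Lemma \ref{skew}.

Let $\alpha$ be a solution and put $\chi=s(\alpha)$. The first two conditions on a semi-character hold for any skew-symmetrization. To check (\ref{semichar}), consider the chain
\[z=[\gamma|\gamma']*[\gamma_{2}]*\cdots*[\gamma_{p}].\]
It is the signed sum of the $(p+1)!/2$ orderings of $\gamma,\gamma',\gamma_{2},\dots,\gamma_{p}$ in which $\gamma$ precedes $\gamma'$. The right hand side of (\ref{alphaeq}) therefore takes the value $\exp(-\frac{1}{2}E(\gamma,\gamma',\gamma_{2},\dots,\gamma_{p}))$ on $z$. By the Leibniz rule,
\[\partial z=([\gamma']-[\gamma+\gamma']+[\gamma])*[\gamma_{2}]*\cdots*[\gamma_{p}].\]
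So the left hand side takes the value $\chi(\gamma',\dots)\chi(\gamma+\gamma',\dots)^{-1}\chi(\gamma,\dots)$, which proves (\ref{semichar}).

The solutions modulo coboundaries form a torsor for $H^{p}(\Gamma,\C^{\times})$, and the semi-characters for $E$ form a torsor for $\Alt^{p}(\Gamma,\C^{\times})$. The map between them is compatible with the isomorphism of Lemma \ref{skew}, so it is a bijection.
\epf

For finitely generated $\Gamma$, the appendix gives a closed formula for $\alpha$ in terms of $E$ and $\chi$.

\begin{dfn}\label{data}
Let $A^{p+1}(\Gamma)=I^{p+1}\cap\Alt^{p+1}(\Gamma,\Z)$. The group of \emph{Appell-Humbert data} is
\[\AH^{p}(\Gamma)=\frac{\{(E,\chi)\ :\ E\in A^{p+1}(\Gamma),\ \chi\text{ a semi-character for }E\}}{\{(0,\exp B)\ :\ B\in I^{p}\}},\]
with the group law $(E,\chi)(E',\chi')=(E+E',\chi\chi')$.
\end{dfn}

\section{The Cohomology of the Structure Sheaf}\label{structure}
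The next lemma contains the analysis that we need. For discrete $\Gamma$ it is essentially due to Vogt, Kazama and Umeno \cite{Vo1982}, \cite{Vo1983}, \cite{Ka1984}, \cite{KaUm1990}. Our treatment of small divisors follows their method; see also \cite{OtTo2018} for independent classes like those in (iv). We work on the Stein manifold $G/\Gamma$ instead of on $X$, which removes any need for discreteness.

\begin{lem}\label{laurent}
Let $\Gamma$ be finitely generated and let $r=\dim F$.
\begin{enumerate}
\item[(i)] $H^{q}(\Gamma,\OO(V))=0$ for $q>r$.
\item[(ii)] The map $\Alt^{q}\cong H^{q}(\Gamma,\C)\to H^{q}(\Gamma,\OO(V))$ has kernel $I^{q}$.
\item[(iii)] If $\Gamma$ is Diophantine, this map is surjective for all $q$.
\item[(iv)] If $\Gamma$ is not Diophantine, $H^{q}(\Gamma,\OO(V))$ has uncountable dimension for $1\leq q\leq r$.
\end{enumerate}
\end{lem}
\pf
Write $V=U\oplus\rho(G)$ and put $R=\OO(U)$. The map $U\times G\to V$ is a trivial bundle with fiber $F$. By the Poincar\'e lemma, the holomorphic forms along its fibers give a resolution of $\Gamma$-modules
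\[0\to\OO(V)\to\OO(U\times G)\otimes\wedge^{\bullet}F^{\vee}.\]
The terms of the resolution are acyclic for $\Gamma$, because $U\times G$ and $U\times G/\Gamma\cong U\times(\C^{\times})^{\operatorname{rk}\Gamma}$ are Stein. So $H^{\bullet}(\Gamma,\OO(V))$ is the cohomology of the complex $L^{\bullet}$ of $\Gamma$-invariants. This proves (i).

The elements of $L^{q}$ are the Laurent series
\[\sum_{m\in\Hom(\Gamma,\Z)}a_{m}\exp(m),\qquad a_{m}\in R\otimes\wedge^{q}F^{\vee},\]
for which the family $e^{\kappa\|m\|}a_{m}$ is bounded for every $\kappa$. The differential replaces $a_{m}$ by $2\pi i\,m|_{F}\wedge a_{m}$. Thus $L^{\bullet}$ is the direct sum of $R\otimes\wedge^{\bullet}F^{\vee}$, with zero differential, and the complex $L_{*}^{\bullet}$ of series with $a_{0}=0$. The de Rham resolution of $\C$ on $G$ maps to our resolution by restriction of forms. In the de Rham cohomology of $G/\Gamma$, the class $B\in\Alt^{q}$ is represented, up to a sign depending on $q$, by the constant form $B$. Its image in $L^{q}$ is $B|_{F}$, which proves (ii).

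Suppose that $\Gamma$ is Diophantine, so that $R=\C$. For $m\neq0$ choose $\xi_{m}\in F$ with $m(\xi_{m})=1$ and $\|\xi_{m}\|\leq e^{\kappa\|m\|}$. Contracting each $a_{m}$ with $\xi_{m}/2\pi i$ preserves convergence and gives a contracting homotopy of $L^{\bullet}_{*}$. This proves (iii).

If $\Gamma$ does not span, then $R$ has uncountable dimension and (iv) follows. Suppose that $\Gamma$ spans but is not Diophantine. There are distinct non-zero $m_{1},m_{2},\dots$ with
\[\|m_{j}|_{F}\|\leq e^{-j\|m_{j}\|}.\]
Indeed, if some non-zero $m$ vanishes on $F$ we take its multiples. Otherwise each $m$ satisfies this inequality for only finitely many $j$, so for each $j$ there are infinitely many solutions. Since $1\leq q\leq r$, we can choose $\omega_{j}\in\wedge^{q}F^{\vee}$ of norm one with $m_{j}|_{F}\wedge\omega_{j}=0$. For $0<t<1$ the series
\[c_{t}=\sum_{j}e^{-tj\|m_{j}\|}\omega_{j}\exp(m_{j})\]
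is a cocycle in $L^{q}$. The coefficient of $\exp(m_{j})$ in any coboundary is $O(e^{-j\|m_{j}\|})$. In a non-trivial linear combination of the $c_{t}$, the norm of that coefficient is asymptotic to a positive multiple of $e^{-t_{0}j\|m_{j}\|}$, where $t_{0}<1$ is the least parameter which occurs. Hence the classes of the $c_{t}$ are linearly independent.
\epf

When $\Gamma$ is finitely generated and spans, we put $W^{q}=H^{q}(L^{\bullet}_{*})$. It is a complement to the image of $\Alt^{q}$ in $H^{q}(\Gamma,\OO(V))$.

\begin{lem}\label{large}
For every Diophantine group $\Gamma$, the map $\int:P^{\bullet}\to C^{\bullet}(\Gamma,\OO(V))$ is a quasi-isomorphism.
\end{lem}
\pf
By Lemma \ref{poly} we must show that $\Alt^{q}\to H^{q}(\Gamma,\OO(V))$ is surjective with kernel $I^{q}$. The kernel contains $I^{q}$ by Lemma \ref{poly} and (\ref{stokes}). The reverse inclusion follows by applying Lemma \ref{laurent}(ii) to all finitely generated subgroups.

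Let $\Gamma_{0}\subset\Gamma$ be finitely generated and Diophantine, and compare the Hochschild-Serre spectral sequences for $\Gamma_{0}\subset\Gamma$ with coefficients in $\C$ and in $\OO(V)$. The first is multiplicative, with $E_{2}=H^{\bullet}(\Gamma/\Gamma_{0},\C)\otimes H^{\bullet}(\Gamma_{0},\C)$. It degenerates, because every complex alternating form on $\Gamma_{0}$ extends to $\Gamma$. The map $H^{\bullet}(\Gamma_{0},\C)\to H^{\bullet}(\Gamma_{0},\OO(V))$ is surjective by Lemma \ref{laurent}(iii). It splits equivariantly, since $\Gamma/\Gamma_{0}$ acts trivially on its source. So the map of spectral sequences is surjective on $E_{2}$. It follows that the second sequence degenerates too, and that the map is surjective on the abutments.
\epf

\section{The Appell-Humbert Theorem in All Degrees}\label{AHsection}
Suppose that $\Gamma$ spans, and let $(E,\chi)$ be a pair as in Definition \ref{data}. By Lemma \ref{poly} there is an $H\in V^{\vee}\otimes\Alt^{p}$ with $dH=E$. By Lemma \ref{alpha} there is a solution $\alpha$ of (\ref{alphaeq}) with $s(\alpha)=\chi$. Define
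\begin{equation}\label{cocycle}
\Phi_{\gamma_{1},\dots,\gamma_{p}}(v)=\alpha(\gamma_{1},\dots,\gamma_{p})\,\exp\bigg(\frac{1}{p!}H\Big(v+\sum_{j=1}^{p}\frac{p+1-j}{p+1}\gamma_{j}\,;\,\gamma_{1},\dots,\gamma_{p}\Big)\bigg).
\end{equation}
By (\ref{bary}) this is $\alpha\exp\int H$. Writing $\alpha=\exp a$, we get from (\ref{stokes})
\[\delta\Big(a+\int H\Big)=\delta a+\frac{E}{(p+1)!}.\]
The right hand side is integral by (\ref{alphaeq}), and its skew-symmetrization is $E$. So $\Phi$ is a cocycle, and its topological class in $H^{p+1}(\Gamma,\Z)$ has skew-symmetrization $E$.

\begin{thm}\label{main}
Suppose that $\Gamma$ spans, and let $p\geq1$. The class of the cocycle \textup{(\ref{cocycle})} depends only on the class of $(E,\chi)$, and defines a homomorphism
\[\ah:\AH^{p}(\Gamma)\to H^{p}(X,\OO^{\times})\]
which is functorial in the pair $(\Gamma,V)$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is Diophantine, then $\ah$ is an isomorphism. In particular this holds for every complex torus, and for every $\Gamma$ whose image spans $V$ over $\R$.
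\item[(ii)] If $\Gamma$ is finitely generated, then $(\ah,\exp):\AH^{p}(\Gamma)\oplus W^{p}\to H^{p}(X,\OO^{\times})$ is an isomorphism.
\end{enumerate}
\end{thm}
\pf
We first express $\AH^{p}(\Gamma)$ as the cohomology of a complex. For $q\geq0$ put
\begin{equation}\label{complex}
\mathcal{K}^{q}=I^{q+1}\oplus C^{q}(\Gamma,\C^{\times}),\qquad\partial(E,\alpha)=\Big(0,\ \delta\alpha\cdot\exp\frac{E}{(q+1)!}\Big).
\end{equation}
The $p$-cocycles are the pairs which satisfy (\ref{alphaeq}). The $p$-coboundaries are the pairs $(0,\delta\beta\cdot\exp(B/p!))$ with $B\in I^{p}$. By Lemma \ref{alpha}, the map $(E,\alpha)\mapsto(E,s(\alpha))$ identifies $H^{p}(\mathcal{K}^{\bullet})$ with $\AH^{p}(\Gamma)$.

Next we connect $\mathcal{K}^{\bullet}$ with holomorphic cochains. Let $Q^{\bullet}$ be the quotient of $P^{\bullet}\oplus C^{\bullet}(\Gamma,\C^{\times})$ by the subcomplex of pairs $(B,\exp(-B/q!))$ with $B\in\Alt^{q}$. It contains $C^{\bullet}(\Gamma,\C^{\times})$, with quotient $P^{\bullet}/\Alt^{\bullet}$. Define
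\begin{equation}\label{roof}
\mathcal{K}^{\bullet}\xleftarrow{\ \epsilon\ }Q^{\bullet}\xrightarrow{\ \phi\ }C^{\bullet}(\Gamma,\OO^{\times}(V))
\end{equation}
in degree $q$ by
\[\epsilon(\omega,\alpha)=\Big((d\omega)(0),\ \alpha\exp\frac{\omega(0)}{q!}\Big),\qquad\phi(\omega,\alpha)=\alpha\exp\int\omega.\]
The form $(d\omega)(0)$ is the derivative of the linear part of $\omega$, so it lies in $I^{q+1}$. The map $\epsilon$ is a chain map because $\omega(0)$ is a cocycle, and $\phi$ is a chain map by (\ref{stokes}).

The map $\epsilon$ is the identity on $C^{\bullet}(\Gamma,\C^{\times})$. On the quotients it induces the connecting homomorphism $H^{q}(P^{\bullet}/\Alt^{\bullet})\to I^{q+1}\subset\Alt^{q+1}$, which is an isomorphism onto $I^{q+1}$ by Lemma \ref{poly}. Hence $\epsilon$ is a quasi-isomorphism. For $H$ and $\alpha$ as in (\ref{cocycle}), the pair $(H,\alpha)$ is a cocycle of $Q^{\bullet}$, with $\epsilon(H,\alpha)=(E,\alpha)$ and $\phi(H,\alpha)=\Phi$. Thus $\ah$ is the map $\phi\circ\epsilon^{-1}$ on cohomology. Since (\ref{roof}) involves no choices, $\ah$ is a well defined and functorial homomorphism.

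Finally, consider the commutative square
\[\begin{CD}
P^{\bullet} @>>> Q^{\bullet}\\
@V{\int}VV @VV{\phi}V\\
C^{\bullet}(\Gamma,\OO(V)) @>{\exp}>> C^{\bullet}(\Gamma,\OO^{\times}(V)).
\end{CD}\]
We have $P^{\bullet}/\Alt^{\bullet}\cong Q^{\bullet}/C^{\bullet}(\Gamma,\C^{\times})$ and $\OO(V)/\C\cong\OO^{\times}(V)/\C^{\times}$. So the cones of the two horizontal arrows contain, as quasi-isomorphic subcomplexes, the cones of
\[\Alt^{\bullet}\to C^{\bullet}(\Gamma,\C^{\times})\qquad\text{and}\qquad C^{\bullet}(\Gamma,\C)\to C^{\bullet}(\Gamma,\C^{\times}).\]
The vertical arrows induce a quasi-isomorphism between these by Lemma \ref{skew}. The square therefore has a Mayer-Vietoris sequence
\[\cdots\to H^{p}(P^{\bullet})\to\AH^{p}(\Gamma)\oplus H^{p}(\Gamma,\OO(V))\to H^{p}(X,\OO^{\times})\to H^{p+1}(P^{\bullet})\to\cdots.\]
In case (i), the map $H^{q}(P^{\bullet})\to H^{q}(\Gamma,\OO(V))$ is bijective for all $q$ by Lemma \ref{large}. In case (ii) it is injective with complement $W^{q}$, by Lemmas \ref{poly} and \ref{laurent}. Both claims follow.
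\epf

\begin{rmk}
In case (i) the proof shows that both arrows in \textup{(\ref{roof})} are quasi-isomorphisms. Thus $\mathcal{K}^{\bullet}$ describes the isomorphisms between higher gerbes, and the higher isomorphisms between those, as well as the equivalence classes.
\end{rmk}

On a complex torus there is a preferred choice of $H$. Let $v^{1,0}\in\overline{F}$ be the lift of $v$, decompose $E$ into types, and put
\begin{equation}\label{Hformula}
H(v)=\sum_{a\geq1}\frac{1}{a}E^{a,p+1-a}(v^{1,0},\,\cdot\,,\dots,\,\cdot\,).
\end{equation}
The derivative of the form $v\mapsto E^{a,p+1-a}(v^{1,0},\dots)$ is $aE^{a,p+1-a}$, so $dH=E$. For $p=1$, formula (\ref{cocycle}) is then the classical factor of automorphy. For $p=2$, the function $\frac{1}{2}H(v;\lambda_{1},\lambda_{2})$ is the function $H_{\lambda_{1},\lambda_{2}}(v)$ of \cite{Be2012}.

We can also make $\chi$ unitary. Let $N^{p}=I^{p}\cap\Alt^{p}(\Lambda,\R)$. This is the space of real forms with no components of type $(p,0)$ or $(0,p)$, so $N^{1}=0$.

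\begin{cor}\label{unitary}
For a complex torus $X$, the group $H^{p}(X,\OO^{\times})$ is the group of pairs $(E,\chi)$, with $E\in A^{p+1}(\Lambda)$ and $\chi$ a $U(1)$-valued semi-character for $E$, modulo the pairs $(0,\exp B)$ with $B\in N^{p}$.
\end{cor}
\pf
The absolute value of any semi-character is $\exp(iB_{0})$ for a real alternating form $B_{0}$. Since $\Alt^{p}=I^{p}+\Alt^{p}(\Lambda,\R)$, some $B\in I^{p}$ has imaginary part $B_{0}$, and then $\chi\exp(-B)$ is unitary. For $B\in I^{p}$, the function $\exp B$ is unitary exactly when $B\in N^{p}$.
\epf

We now show that the Diophantine condition cannot be weakened, even if polynomials of any degree are allowed in the exponent.

\begin{thm}\label{sharp}
Let $\Gamma$ be finitely generated, with an arbitrary homomorphism $\Gamma\to V$, and let $p\geq1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every class in $H^{p}(X,\OO^{\times})$ contains a cocycle whose values are exponentials of affine functions.
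\item[(b)] Every class contains a cocycle whose values are exponentials of polynomials.
\item[(c)] Either $p>\dim F$ or $\Gamma$ is Diophantine.
\end{enumerate}
\end{thm}
\pf
If $\Gamma$ is Diophantine, (a) follows from Theorem \ref{main}(i). Suppose that $p>\dim F$. By Lemma \ref{laurent}(i) and the exponential sequence, $H^{p}(X,\OO^{\times})=H^{p+1}(\Gamma,\Z)$, and the same holds with $\rho(G)$ in place of $V$. So every class is pulled back along a linear projection $V\to\rho(G)$. On $\rho(G)$ we have $W^{p}=0$, and Theorem \ref{main}(ii) gives (a).

Clearly (a) implies (b). Assume (b), and let $c\in Z^{p}(\Gamma,\OO(V))$. Then $\exp c=\exp(c'+\delta e)$ for some cochains $c'$ and $e$, where $c'$ has polynomial values. The cocycle $c-\delta e$ differs from $c'$ by integers, so it has polynomial values. Hence $H^{p}(\Gamma,\Sym V^{\vee})\to H^{p}(\Gamma,\OO(V))$ is surjective. The source has countable dimension, as one sees from the Koszul complex. Now (c) follows from Lemma \ref{laurent}(iv).
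\epf

\begin{ex}
Let $\theta\in\R$ and let $\Gamma\subset\C^{2}$ be generated by $(1,0)$, $(0,1)$ and $(i,\theta)$. Then $F$ is a line and $\|m|_{F}\|$ is proportional to $|m_{3}-\theta m_{2}-im_{1}|$. The product of $\C^{2}/\Gamma$ with an elliptic curve has $\dim F=2$. So all gerbes on this threefold have Appell-Humbert cocycles if and only if there is a $\kappa$ with $\operatorname{dist}(n\theta,\Z)\geq e^{-\kappa n}$ for all $n\geq1$.
\end{ex}

\begin{thm}\label{countable}
Suppose that $\Gamma$ spans and is countable but not finitely generated. Then $\ah$ is an isomorphism for all $p$ if and only if it is surjective for $p=1$, and this happens if and only if $\Gamma$ is Diophantine.
\end{thm}
\pf
Assume that $\ah$ is surjective for $p=1$ and that $\Gamma$ is not Diophantine. We derive a contradiction. Choose generators $\gamma_{1},\gamma_{2},\dots$ of $\Gamma$ whose first $g$ members map to a basis of $V$. Let $\Gamma_{j}$ be generated by the first $j$ of them, and let $M=\Hom(\Gamma_{g},\Z)\subset V^{\vee}$.

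Let $c\in Z^{1}(\Gamma,\OO(V))$ vanish on $\Gamma_{g}$. Its values are then $\Gamma_{g}$-periodic, so that $c_{\gamma}=\sum_{\ell\in M}c_{\ell}(\gamma)\exp(\ell)$. As in the previous proof, $c-\delta f$ has polynomial values for some $f\in\OO(V)$. We have $H^{1}(\Gamma_{g},\Sym V^{\vee})=0$, because the difference operator on $\C[z]$ is surjective. So after changing $f$ by a polynomial we may assume that it is periodic, $f=\sum f_{\ell}\exp(\ell)$. Periodic polynomials are constant, and hence
\begin{equation}\label{coeff}
c_{\ell}(\gamma)=f_{\ell}\,(\exp\ell(\gamma)-1)\qquad\text{for all }\ell\neq0.
\end{equation}
If $F\neq0$, it follows that no non-zero $\ell\in M$ is integral on $\Gamma$. For otherwise $c_{\gamma}=\psi(\gamma)\exp(\ell)$, with $\psi:\Gamma/\Gamma_{g}\to\C$ a non-zero homomorphism, would violate (\ref{coeff}).

We claim that for each $j\geq g$ there are infinitely many $\ell\in M$ which are not integral on $\Gamma$ and satisfy
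\[\operatorname{dist}(\ell(\gamma_{a}),\Z)\leq e^{-j\|\ell\|}\qquad\text{for all }a\leq j.\]
If $F=0$, then $\Gamma_{j}\subsetneq\Gamma\subset\Gamma_{g}\otimes\Q$, and we take the forms which are integral on $\Gamma_{j}$ but not on $\Gamma$. Let $F\neq0$. Since $\Gamma_{j}$ is not Diophantine, for every $\kappa$ there are infinitely many $m\in\Hom(\Gamma_{j},\Z)$ of norm at most $e^{-\kappa\|m\|}$ on $F\cap(\Gamma_{j}\otimes\C)$. Put $\ell=m|_{\Gamma_{g}}$. The form $m-\ell\circ\rho$ agrees with $m$ on this subspace and vanishes on its complement $\Gamma_{g}\otimes\C$. So for large $\kappa$ the inequality holds and $\ell$ determines $m$. This proves the claim.

Choose one such $\ell_{j}$ for each $j\geq g$, all distinct. The series $c_{\gamma}=\sum_{j}(\exp\ell_{j}(\gamma)-1)\exp(\ell_{j})$ converges for every $\gamma$, and defines a cocycle vanishing on $\Gamma_{g}$. By (\ref{coeff}) we have $f_{\ell_{j}}=1$ for all $j$, which is impossible for a convergent series. The remaining implications follow from Theorem \ref{main}.
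\epf

\section{Uniqueness of Representatives}\label{uniqueness}
Let $X=V/\Lambda$ be a complex torus. For line bundles, the classical theorem picks exactly one cocycle from each class. To ask whether this is possible in degree $p$, one has to exclude selections made by the axiom of choice, and we do so by asking for a Borel selection. We give $Z^{p}(\Lambda,\OO^{\times}(V))$, like the other groups of cochains, the topology of locally uniform convergence of each value. These are Polish groups. Let $D$ be the image of $\Alt^{p}(\Lambda,\Z)$ in
\[\wedge^{p}F^{\vee}=\Alt^{p}/I^{p}=\Alt^{p}(\Lambda,\R)/N^{p}.\]

\begin{thm}\label{unique}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some Borel subset of $Z^{p}(\Lambda,\OO^{\times}(V))$ meets every class exactly once.
\item[(b)] Some $\sigma$-compact group of cocycles of the form \textup{(\ref{cocycle})} maps isomorphically onto $H^{p}(X,\OO^{\times})$.
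\item[(c)] The group $D$ is discrete.
\item[(d)] Either $p=1$, or $p>g$, or $X$ is isogenous to a power of an elliptic curve with complex multiplication.
\end{enumerate}
\end{thm}
For $p=2$, the equivalence of (c) and (d) is the known description of tori of maximal Picard number, see \cite{Bea2014}.

\medskip
\pf
Clearly (b) implies (a). Assume (a), and let $\Sigma$ be the Borel set. Choose a linear section $\wedge^{p}F^{\vee}\subset\Alt^{p}$. For $B\in\wedge^{p}F^{\vee}$, let $\tau(B)$ be the element of $\Sigma$ cohomologous to $\exp(B/p!)$. The graph of $\tau$ is a projection of the Borel set
\[\{(B,\Phi,c)\ :\ \Phi\in\Sigma,\ \Phi=\exp(B/p!)\,\delta c\}.\]
So the graph is analytic, and $\tau$ is a Borel map (Theorem 14.12 of \cite{Ke1995}). By Theorem \ref{main}, the fibers of $\tau$ are the cosets of $D$. A Borel subset of the closure $\overline{D}$ which is invariant under $D$ is meager or comeager (Theorem 8.46 of \cite{Ke1995}). Applying this to the preimages of a countable base of open sets, we find that $\tau$ is constant on a comeager subset of $\overline{D}$. That subset is countable, so by Baire's theorem $\overline{D}$ has an isolated point. This proves (c).

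Condition (c) says that $N^{p}$ is spanned by its integral points. If it holds, write $\Alt^{p}(\Lambda,\Z)$ as the direct sum of its intersection with $N^{p}$ and a subgroup $M$. Then
\[\Alt^{p}(\Lambda,U(1))=\exp(N^{p})\times\exp(M\otimes\R).\]
For $E\in A^{p+1}(\Lambda)$ and $\psi\in\exp(M\otimes\R)$, take the cocycle (\ref{cocycle}) with $H$ given by (\ref{Hformula}) and $\alpha$ given by (\ref{explicit}). This is a continuous homomorphism in $(E,\psi)$, and by Corollary \ref{unitary} it induces a bijection onto $H^{p}(X,\OO^{\times})$. So (c) implies (b).

It remains to compare (c) and (d). The annihilator of $N^{p}$ in $\wedge^{p}G$ is $Y=\wedge^{p}F\oplus\wedge^{p}\overline{F}$, so (c) says that $Y$ is defined over $\Q$. This is clear if $p=1$ or $p>g$. In the third case of (d), the space $F$ is defined over an imaginary quadratic field, and again $Y$ is defined over $\Q$.

Conversely, let $2\leq p\leq g$ and suppose that $Y$ is defined over $\Q$. Consider a $p$-dimensional subspace $Z\subset G$ such that $\wedge^{p}Z$ is spanned by $y+y'$, with $y\in\wedge^{p}F$ and $y'\in\wedge^{p}\overline{F}$. The contractions of $y+y'$ with $(p-1)$-forms lie in $Z$. Since $p-1\geq1$, they include all such contractions of $y$ and all those of $y'$. If $y$ and $y'$ were both non-zero, we would get $\dim Z\geq2p$. Hence $Z\subset F$ or $Z\subset\overline{F}$.

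Now let $\sigma$ be any automorphism of the field $\C$. We have $\wedge^{p}\sigma(F)\subset Y$, so $\sigma(F)\subset F\cup\overline{F}$, and therefore $\sigma(F)$ is $F$ or $\overline{F}$. Thus every $\sigma$ acts on the field of definition of $F$ as the identity or as complex conjugation. As $F\neq\overline{F}$, this field is an imaginary quadratic field $\Q(\sqrt{-n})$. The endomorphism of $G$ which is $\sqrt{-n}$ on $\overline{F}$ and $-\sqrt{-n}$ on $F$ is then rational. So $\Lambda\otimes\Q\subset V$ is a vector space of dimension $g$ over $\Q(\sqrt{-n})$, and a basis of it gives an isogeny between $X$ and $(\C/\Z[\sqrt{-n}])^{g}$.
\epf

\section{Translations and Equivariance}\label{mult}
The following formulas extend those found for gerbes on complex tori in \cite{Be2012} and \cite{Be2013}.

\begin{cor}\label{translate}
Suppose that $\Gamma$ spans. For $w\in G$ and $n\in\Z$,
\[t_{\rho(w)}^{*}\ah(E,\chi)=\ah\big(E,\ \chi\exp E(w,\,\cdot\,)\big),\qquad n^{*}\ah(E,\chi)=\ah(n^{p+1}E,\ \chi^{n^{p}}).\]
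In particular the theorem of the square, $t_{x+y}^{*}\mathfrak{G}\otimes\mathfrak{G}\cong t_{x}^{*}\mathfrak{G}\otimes t_{y}^{*}\mathfrak{G}$, holds for higher gerbes $\mathfrak{G}$ of every degree on a complex torus.
\end{cor}
\pf
Translating (\ref{cocycle}) multiplies $\alpha$ by $\exp(H(\rho(w))/p!)$, and so multiplies $\chi$ by $\exp H(\rho(w))$. Write $H=\sum\ell_{j}\otimes B_{j}$, so that $E=\sum\ell_{j}\wedge B_{j}$. Then
\[H(\rho(w))-E(w,\,\cdot\,)=\sum\ell_{j}\wedge B_{j}(w,\,\cdot\,)\in I^{p},\]
which gives the first formula. The second follows from functoriality, since (\ref{semichar}) implies $\chi(n\gamma_{1},\gamma_{2},\dots)=\chi(\gamma_{1},\gamma_{2},\dots)^{n}$.
\epf

Let $K$ be any subgroup of a complex torus $X=V/\Lambda$, regarded as a discrete group, and let $\Gamma\subset V$ be its preimage. A higher gerbe on $X$ admits a $K$-equivariant structure when its class is pulled back from $[X/K]=[V/\Gamma]$. The group $\Gamma$ may be uncountable, but it is Diophantine because it contains $\Lambda$.

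\begin{thm}\label{equiv}
A class in $H^{p}(X,\OO^{\times})$ of topological type $E$ admits a $K$-equivariant structure if and only if $E$ extends to an element of $A^{p+1}(\Gamma)$.

If $K$ is torsion, this means that $E$ is integral on $\Gamma$. If $p=2$ and $K$ is arbitrary, it means that there is a homomorphism $x\mapsto\eta_{x}$ from $K=\Gamma/\Lambda$ to the real $(1,1)$-forms on $V$ such that
\[E(x,y,z)+\eta_{x}(y,z)+\eta_{y}(z,x)+\eta_{z}(x,y)\in\Z\qquad\text{for all }x,y,z\in\Gamma.\]
\end{thm}
\pf
By Theorem \ref{main}, we need the image of the restriction map $\AH^{p}(\Gamma)\to\AH^{p}(\Lambda)$. The condition is clearly necessary. Given $(E,\chi)$ and an extension $\tilde{E}$ of $E$, choose a semi-character $\tilde{\chi}$ for $\tilde{E}$. The quotient $\chi/\tilde{\chi}|_{\Lambda}$ is a homomorphism $\wedge^{p}\Lambda\to\C^{\times}$. It extends to $\wedge^{p}\Gamma$, because $\wedge^{p}\Lambda\to\wedge^{p}\Gamma$ is injective and $\C^{\times}$ is divisible. Multiplying $\tilde{\chi}$ by this extension gives a lift of $(E,\chi)$.

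For the last two claims, we have $\Gamma\otimes\R=V\oplus(K\otimes\R)$, where $V=\Lambda\otimes\R$. The kernel of $\Gamma\otimes\C\to V$ is the sum of $K\otimes\C$ and the kernel of $\Lambda\otimes\C\to V$. If $K$ is torsion, then $K\otimes\R=0$ and $E$ is its own only extension. In general a real form $\tilde{E}$ extending $E$ has further components in $\Alt^{j}(K,\Alt^{p+1-j}(\Lambda,\R))$, for $1\leq j\leq p+1$. It vanishes on the kernel exactly when the values of each component have no part of type $(0,p+1-j)$. For $p=2$ this forces the components with $j\geq2$ to vanish, and leaves a homomorphism $\eta:K\to N^{2}$.
\epf

\section{Higher Gerbes With Connection}\label{connection}
For $k\geq1$ let
\[\mathcal{D}(k)=[\OO^{\times}\to\Omega^{1}\to\cdots\to\Omega^{k-1}],\]
where $\OO^{\times}$ is in degree zero and the first map sends $\exp f$ to $df$. The group $\mathbb{H}^{p}(X,\mathcal{D}(k))$ is the analytic Deligne cohomology group $H^{p+1}_{\mathcal{D}}(X,\Z(k))$. It classifies higher gerbes with a holomorphic connective structure up to level $k-1$, and is computed by the total complex of $C^{\bullet}(\Gamma,\mathcal{D}(k)(V))$. Let $I_{k}^{\bullet}$ be the $k$-th power of the ideal $I^{\bullet}\subset\Alt^{\bullet}$. On a complex torus this is the Hodge filtration. Define $\AH^{p}_{k}(\Gamma)$ as in Definition \ref{data}, with $I_{k}$ in place of $I$.

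\begin{thm}\label{deligne}
If $\Gamma$ is Diophantine, then for all $p,k\geq1$ there is a functorial isomorphism $\AH^{p}_{k}(\Gamma)\cong\mathbb{H}^{p}(X,\mathcal{D}(k))$.
\end{thm}
\pf
We construct a replacement for $P^{\bullet}$. Let $\tilde{P}_{k}$ be the total complex of the double complex $P^{q}\otimes\wedge^{j}V^{\vee}$, $0\leq j<k$, whose second differential is the exterior derivative on $V$. We have $\Omega^{j}(V)=\OO(V)\otimes\wedge^{j}V^{\vee}$, and $\int$ commutes with differentiation in $v$. So by Lemma \ref{large}, $\int$ is a quasi-isomorphism from $\tilde{P}_{k}$ to the total complex of $C^{\bullet}(\Gamma,\Omega^{<k}(V))$.

The constant forms with $j=0$ give a subcomplex $\Alt^{\bullet}\subset\tilde{P}_{k}$. We claim that $\Alt^{q}\to H^{q}(\tilde{P}_{k})$ is surjective with kernel $I_{k}^{q}$. As in Lemma \ref{poly}, we can split off the tensor factor $\Alt^{\bullet}_{F}$ and assume that $F=0$. Then $P^{\bullet}$ is a resolution of $\C$. Hence $H^{q}(\tilde{P}_{k})$ is $\wedge^{q}V^{\vee}$ for $q<k$ and zero for $q\geq k$, compatibly with the projections $\tilde{P}_{k+1}\to\tilde{P}_{k}$. For $k>g$, the inclusion $\Alt^{\bullet}\subset\tilde{P}_{k}$ is a quasi-isomorphism, by the Poincar\'e lemma for the second differential. The claim follows.

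Give $\Sym^{a}(V^{\vee})\otimes\Alt^{q}\otimes\wedge^{j}V^{\vee}$ the weight $a+q+j$. The differential preserves weights. The part of weight $n$ ends in degree $n$, where it consists of the elements with constant coefficients. By the claim, its top cohomology is generated by $\Alt^{n}$. So its cohomology is unchanged if we replace the term of degree $n$ by $\Alt^{n}$, and the term of degree $n-1$ by the preimage of $\Alt^{n}$. Doing this for all $n$ gives a quasi-isomorphic subcomplex $P_{k}\subset\tilde{P}_{k}$.

For $\omega\in P_{k}$ we have $\omega(0)\in\Alt^{\bullet}$. Moreover $(d\omega)(0)$ is the differential of the linear part of $\omega$, so it lies in $I_{k}$ by the claim. The proof of Theorem \ref{main}(i) now applies as written, with $P_{k}$, $I_{k}$, $\Omega^{<k}(V)$ and $\mathcal{D}(k)(V)$ in place of $P$, $I$, $\OO(V)$ and $\OO^{\times}(V)$.
\epf

On a complex torus, $\Alt^{2k-1}$ is the direct sum of $I_{k}^{2k-1}$ and the real forms. The argument of Corollary \ref{unitary} then gives a statement with exactly the shape of the classical theorem.

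\begin{cor}
For a complex torus $X$, the group $H^{2k}_{\mathcal{D}}(X,\Z(k))$ is functorially isomorphic to the group of pairs $(E,\chi)$, where $E$ is an integral form of type $(k,k)$ and $\chi:\Lambda^{2k-1}\to U(1)$ is a semi-character for $E$.
\end{cor}

\section{Families and the Universal Higher Gerbe}\label{univ}
Complex conjugation does not occur in (\ref{roof}), so that construction varies holomorphically with the periods. Let $S$ be a complex analytic space, not necessarily reduced. Consider a local system $\Gamma$ of finitely generated free abelian groups on $S$, a vector bundle $\varpi:\mathcal{V}\to S$, and a homomorphism $\Gamma\to\mathcal{V}$ whose image spans every fiber over $\R$. Let
\[f:X=[\mathcal{V}/\Gamma]\to S.\]
Every family of complex tori with a zero section has this form. The kernel $\mathcal{F}$ of $\Gamma\otimes\OO_{S}\to\mathcal{V}$ is a subbundle. Let $\mathcal{I}^{q}$ be the bundle of alternating $q$-forms on $\Gamma\otimes\OO_{S}$ which vanish on $\mathcal{F}$. Formula (\ref{complex}) defines a complex of sheaves
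\[\mathcal{K}^{q}_{S}=\mathcal{I}^{q+1}\oplus\mathcal{C}^{q}(\Gamma,\OO_{S}^{\times}),\]
where $\mathcal{C}^{q}$ denotes the sheaf of cochains.

\begin{thm}\label{family}
There is a canonical isomorphism $Rf_{*}\OO^{\times}\cong\mathcal{K}^{\bullet}_{S}$ in the derived category of sheaves on $S$. In particular $H^{p}(X,\OO^{\times})\cong\mathbb{H}^{p}(S,\mathcal{K}^{\bullet}_{S})$. The sheaf $R^{p}f_{*}\OO^{\times}$ is the sheaf of pairs $(E,\chi)$ modulo $\exp\mathcal{I}^{p}$, where $E$ is an integral $(p+1)$-form vanishing on $\mathcal{F}$ and $\chi$ is a semi-character for $E$ with values in $\OO_{S}^{\times}$.
\end{thm}
\pf
Fix $s_{0}\in S$. Intersecting a local embedding of $S$ with small balls gives a basis of contractible Stein neighborhoods $U$ of $s_{0}$, over which $\Gamma$, $\mathcal{V}$ and $\mathcal{F}$ are trivial. Over such a $U$, the nerve of the covering $\mathcal{V}\to X$ consists of disjoint copies of $U\times\C^{g}$, where $\OO^{\times}$ has no higher cohomology. Hence $Rf_{*}\OO^{\times}$ is represented by $\mathcal{C}^{\bullet}(\Gamma,\varpi_{*}\OO^{\times})$. The diagram (\ref{roof}) involves no choices, so it defines maps of complexes of sheaves. It suffices to show that its arrows are quasi-isomorphisms over each small $U$.

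Put $R=\OO(U)$, and replace $\C$, $\C^{\times}$ and $\OO(V)$ by $R$, $R^{\times}=\exp R$ and $\OO(\varpi^{-1}U)$. Lemmas \ref{skew} and \ref{alpha} hold with these coefficients because $\Gamma$ is finitely generated. Lemma \ref{poly} holds because $\Gamma\otimes R\cong\mathcal{V}(U)\oplus\mathcal{F}(U)$. This splitting also makes $U\times G\to\varpi^{-1}U$ a trivial vector bundle. So, as in Lemma \ref{laurent}, the groups $H^{q}(\Gamma,\OO(\varpi^{-1}U))$ are computed by Laurent series with coefficients in $\wedge^{\bullet}\mathcal{F}^{\vee}(U)$. To contract $L_{*}^{\bullet}$ it is enough to find a bounded family of sections $\xi_{m}\in\mathcal{F}(U)$ with $m(\xi_{m})=1$.

Let $\zeta_{1},\dots,\zeta_{r}$ be a frame of $\mathcal{F}$, extended to holomorphic maps from the ambient ball to $G$. By the argument after Definition \ref{dio}, there is a $c>0$ with $\max_{j}|m(\zeta_{j}(s_{0}))|\geq2c\|m\|$ for all real $m$. If the ball is small, then $\|\zeta_{j}-\zeta_{j}(s_{0})\|\leq c$ on it. So for each $m\neq0$ there is a $j$ with $|m(\zeta_{j})|\geq c\|m\|$ on the whole ball, and we take $\xi_{m}=\zeta_{j}/m(\zeta_{j})$.

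Thus $\int$ is a quasi-isomorphism over $U$, and the proof of Theorem \ref{main} shows that $\epsilon$ and $\phi$ are too.
\epf

We end by constructing a Poincar\'e class. For $p=2$, a Poincar\'e gerbe was found in \cite{Be2012} by a separate computation. Here it is an instance of Theorem \ref{main}.

Let $X=V/\Lambda$ be a complex torus, let $D\subset\wedge^{p}F^{\vee}$ be as in Section \ref{uniqueness}, and put
\[J^{p}=[\wedge^{p}F^{\vee}/D].\]
We divide by the image $D$, and not by $\Alt^{p}(\Lambda,\Z)$ as in \cite{Be2012}, so that classifying maps are unique. The group $D$ is free, so we may lift it to a subgroup of $\Alt^{p}(\Lambda,\Z)$. The stack $X\times J^{p}$ is the quotient of $V\times\wedge^{p}F^{\vee}$ by $\Lambda\times D$. This group spans, and the kernel of its map $\rho$ is $F\oplus((D\otimes\C)\cap I^{p})$. The integral form
\[E_{\mathfrak{P}}\big((\lambda_{0},\mu_{0}),\dots,(\lambda_{p},\mu_{p})\big)=\sum_{j}(-1)^{j}\mu_{j}(\lambda_{0},\dots,\widehat{\lambda_{j}},\dots,\lambda_{p})\]
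vanishes on that kernel. It also vanishes on $\Lambda$, so any semi-character for it restricts to an element of $\Alt^{p}(\Lambda,\C^{\times})$. Dividing by the pullback of this element gives a semi-character $\chi_{\mathfrak{P}}$ which is trivial on $\Lambda$. Define
\[\mathfrak{P}=\ah(E_{\mathfrak{P}},\chi_{\mathfrak{P}})\in H^{p}(X\times J^{p},\OO^{\times}).\]

\begin{cor}
Let $T$ be a complex analytic space, and let $\mathfrak{G}\in H^{p}(X\times T,\OO^{\times})$ be topologically trivial on each fiber over $T$. There is a unique holomorphic map $h:T\to J^{p}$ such that $\mathfrak{G}$ and $(1\times h)^{*}\mathfrak{P}$ agree locally on $T$.
\end{cor}
\pf
Since $D$ acts freely, the maps $T\to J^{p}$ are the sections of the sheaf $(\OO_{T}\otimes\wedge^{p}F^{\vee})/D$. Apply Theorem \ref{family} to the projection $f:X\times T\to T$. It shows that $B\mapsto(0,\exp B)$ identifies this sheaf with the subsheaf of $R^{p}f_{*}\OO^{\times}$ where $E=0$, and $\mathfrak{G}$ defines a section of that subsheaf.

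It remains to see that this identification is given by pulling back $\mathfrak{P}$. Locally $h$ lifts to a map $B:T\to D\otimes\C$. The pullback is obtained by translating the cocycle of $\mathfrak{P}$ by the image of $w=(0,B)$, and then restricting to $\Lambda$ and $V$. By the computation in Corollary \ref{translate}, its data are the restriction to $\Lambda$ of $(E_{\mathfrak{P}},\chi_{\mathfrak{P}}\exp E_{\mathfrak{P}}(w,\,\cdot\,))$. This restriction is $(0,\exp B)$.
\epf

\section{Future Directions}
We have not determined whether the Diophantine condition is necessary when $\Gamma$ is uncountable, and for $k\geq2$ we have only proved that it is sufficient. Theorem \ref{family} assumes a zero section, and it would be useful to have a similar complex for torsors. The question raised in \cite{Be2012} of finding theta functions for gerbes is not addressed here. Since formula (\ref{cocycle}) applies equally to complex tori and to the triptic curves of \cite{FeHeRoZh2008}, it may help in comparing that question with the theory of the elliptic gamma function.

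\section{Appendix}\label{appendix}
Here we solve equation (\ref{alphaeq}) explicitly when $\Gamma$ has a finite basis $e_{1},\dots,e_{n}$. Let $x_{1},\dots,x_{n}$ be the dual basis. For $x\in\Alt^{1}$ and $B\in\Alt^{q}$ define a $q$-cochain by
\[w(x,B)(\gamma_{1},\dots,\gamma_{q})=\frac{1}{(q+1)!}\Big(\sum_{j=1}^{q}(q+1-j)\,x(\gamma_{j})\Big)B(\gamma_{1},\dots,\gamma_{q}).\]
Apply (\ref{bary}) with $V=G$. It gives $\int(x\otimes B)=x(v)B/q!+w(x,B)$. The boundary of the first summand is the cup product $x\cup B/q!$, so (\ref{stokes}) gives
\begin{equation}\label{step}
\delta w(x,B)=\frac{x\wedge B}{(q+1)!}-x\cup\frac{B}{q!}.
\end{equation}
For $J=(j_{0}<\cdots<j_{p})$ define the $p$-cochain
\[u_{J}=\sum_{a=0}^{p-1}(-1)^{a}\,x_{j_{0}}\cup\cdots\cup x_{j_{a-1}}\cup w(x_{j_{a}},\,x_{j_{a+1}}\wedge\cdots\wedge x_{j_{p}}).\]
By (\ref{step}) its boundary is a telescoping sum, and
\[\delta u_{J}=\frac{x_{j_{0}}\wedge\cdots\wedge x_{j_{p}}}{(p+1)!}-x_{j_{0}}\cup\cdots\cup x_{j_{p}}.\]
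The last term is integral. Hence for $E\in\Alt^{p+1}(\Gamma,\Z)$ and $\psi\in\Alt^{p}(\Gamma,\C^{\times})$, the cochain
\begin{equation}\label{explicit}
\alpha=\exp\Big(-\sum_{J}E(e_{j_{0}},\dots,e_{j_{p}})\,u_{J}\Big)\prod_{i_{1}<\cdots<i_{p}}\psi(e_{i_{1}},\dots,e_{i_{p}})^{x_{i_{1}}\cup\cdots\cup x_{i_{p}}}
\end{equation}
solves (\ref{alphaeq}). The second factor is a cocycle with skew-symmetrization $\psi$. Each monomial of $u_{J}$ involves $p+1$ different coordinates, so $u_{J}$ vanishes on every $p$-tuple of basis vectors. Therefore $s(\alpha)$ is the unique semi-character for $E$ which agrees with $\psi$ on such tuples. To obtain a given $\chi$, one takes $\psi(e_{i_{1}},\dots,e_{i_{p}})=\chi(e_{i_{1}},\dots,e_{i_{p}})$.

Formula (\ref{explicit}) is a homomorphism in $(E,\psi)$. So on a complex torus a choice of basis splits the description of Theorem \ref{main} as
\[H^{p}(X,\OO^{\times})\cong(\wedge^{p}\overline{V}^{\vee}/D)\times A^{p+1}(\Lambda).\]
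For $p=2$ this is the form in which the classification is stated in \cite{Be2012}.

\begin{thebibliography}{99}

\bibitem{Bea2014}
A. Beauville, {\em Some surfaces with maximal Picard number,} J. \'Ec. polytech. Math., 1, 101-116 (2014)

\bibitem{Be2012}
O. Ben-Bassat, {\em Gerbes and the holomorphic Brauer group of complex tori,} J. Noncommut. Geom., 6, 407-455 (2012), {\tt arXiv:0811.2746}

\bibitem{Be2013}
O. Ben-Bassat, {\em Equivariant gerbes on complex tori,} J. Geom. Phys., 64, 209-221 (2013), {\tt arXiv:1102.2312}

\bibitem{Br1982}
K. S. Brown, {\em Cohomology of groups,} Graduate Texts in Mathematics, 87, Springer-Verlag (1982)

\bibitem{ChSi1985}
J. Cheeger and J. Simons, {\em Differential characters and geometric invariants,} Lecture Notes in Mathematics, 1167, 50-80, Springer-Verlag (1985)

\bibitem{Du1976}
J. L. Dupont, {\em Simplicial de Rham cohomology and characteristic classes of flat bundles,} Topology, 15, 233-245 (1976)

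\bibitem{FeHeRoZh2008}
G. Felder, A. Henriques, C. A. Rossi, and C. Zhu, {\em A gerbe for the elliptic gamma function,} Duke Math. J., 141, 1-74 (2008), {\tt arXiv:math/0601337}

\bibitem{Ka1984}
H. Kazama, {\em $\overline{\partial}$ cohomology of $(H,C)$-groups,} Publ. RIMS, Kyoto Univ., 20, 297-317 (1984)

\bibitem{KaUm1990}
H. Kazama and T. Umeno, {\em $\overline{\partial}$ cohomology of complex Lie groups,} Publ. RIMS, Kyoto Univ., 26, 473-484 (1990)

\bibitem{Ke1995}
A. S. Kechris, {\em Classical descriptive set theory,} Graduate Texts in Mathematics, 156, Springer-Verlag (1995)

\bibitem{Mu1970}
D. Mumford, {\em Abelian varieties,} Tata Institute of Fundamental Research Studies in Mathematics, No. 5 (1970)

\bibitem{OtTo2018}
A. Otiman and M. Toma, {\em Hodge decomposition for Cousin groups and for Oeljeklaus-Toma manifolds,} {\tt arXiv:1811.02541}

\bibitem{Vo1982}
C. Vogt, {\em Line bundles on toroidal groups,} J. Reine Angew. Math., 335, 197-215 (1982)

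\bibitem{Vo1983}
C. Vogt, {\em Two remarks concerning toroidal groups,} Manuscripta Math., 41, 217-232 (1983)

\end{thebibliography}
\end{document}
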